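\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\II{\mathcal{I}}
\newcommand\pp{\mathbf{p}}
\newcommand\kk{\mathbf{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The H\"older spectrum of self-affine functions]{A short proof of Allaart's theorem on the H\"older spectrum of self-affine functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allaart determined the pointwise H\"older spectrum of the continuous solutions of the equations $\phi(a_kx+b_k)=c_kx+d_k\phi(x)+e_k$, $k=1,\dots,r$. It is either a Legendre transform, or a line segment followed by a Legendre transform. We give a short, self-contained proof that needs no formula for the exponent at a general point. The upper bound follows in all cases from one estimate for the distance of $\phi$ from affine functions and one geometric series. We also correct the statement in two degenerate situations, which arise only when some $d_k$ is zero.
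\end{abstract}

\maketitle

\section{Introduction}

The regularity of a continuous function $f:[0,1]\to\RR$ at $\xi\in[0,1]$ is measured by the {\em pointwise H\"older exponent} $\alpha_f(\xi)$. This is the supremum of all $\alpha>0$ for which some polynomial $P$ of degree less than $\alpha$ satisfies $f(x)-P(x)=O(|x-\xi|^\alpha)$ on $[0,1]$.

Fix points $0=x_0<x_1<\dots<x_r=1$, and call $x_1,\dots,x_{r-1}$ the {\em nodes}. Put $a_k:=x_k-x_{k-1}$ and $S_k(x):=a_kx+x_{k-1}$. We consider a continuous function $\phi:[0,1]\to\RR$ that is {\em self-affine}, meaning that
\begin{equation}
\phi(S_k(x))=c_kx+d_k\phi(x)+e_k, \qquad x\in[0,1],\quad k=1,\dots,r,
\label{eq:functional}
\end{equation}
for real constants $c_k,d_k,e_k$ with $|d_k|<1$. The numbers $d_k$ and the values $\phi(x_k)$ can be prescribed freely, and they determine $\phi$ \cite{Barnsley,Dubuc}. The {\em pointwise H\"older spectrum} of $\phi$ is
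\[
D(\alpha):=\dim_H E_\phi(\alpha), \qquad E_\phi(\alpha):=\{\xi\in[0,1]:\alpha_\phi(\xi)=\alpha\},
\]
with the convention $\dim_H\emptyset=-\infty$.

Ben Slimane \cite{BenSlimane} computed $D$ for $r=2$ and $a_1=a_2=1/2$. Allaart treated the case $c_1=\dots=c_r=0$, for a simpler exponent, in \cite{Allaart18}, and then solved the general problem in \cite{Allaart}. His proof rests on an exact formula for the one-sided exponents in terms of digit counts and run lengths, obtained by a long case analysis. The level sets of this formula are then measured by multinomial counting and constrained optimization, with one part of the upper bound imported from \cite{Allaart18}.

We show that the spectrum can be found without such a formula. Magnify a small interval by the maps $S_k^{-1}$ for as long as this is possible. The resulting interval contains a node, and modulo affine functions $\phi$ has only been multiplied by a constant. So it is enough to understand $\phi$ near $r-1$ points, and a crude bound there already gives the sharp upper bound for $D$. That upper bound in turn does half of the work on the linear part of the spectrum. Beyond calculus and basic properties of Hausdorff dimension, we use only the strong law of large numbers and the Borel--Cantelli lemma.

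\subsection{Examples}

With $a_1=a_2=c_1=-c_2=1/2$ and $d_1=d_2=2^{-\eta}$, equation \eqref{eq:functional} describes the generalized Takagi function $\sum_{n\geq0}2^{-\eta n}\operatorname{dist}(2^nx,\mathbb{Z})$. The Cantor, Riesz--Nagy and Okamoto functions are examples in which every $c_k$ is zero. See \cite{Allaart,Dubuc} for these and others.

\subsection{The main result}

We keep the notation of \cite{Allaart}. Let $\II_0:=\{k:d_k=0\}$ and $\II_+:=\{k:d_k\neq0\}$, and suppose that $\#\II_+\geq2$. Sums over $k$ always run over $\II_+$. Let $\alpha_{\min}$ and $\alpha_{\max}$ be the least and the greatest of the numbers $\rho_k:=\log|d_k|/\log a_k$, $k\in\II_+$. Define $s_{\min}$, $s_{\max}$, $\hat s$ and, for $q\in\RR$, $\beta(q)$ by
\[
\sum_{\rho_k=\alpha_{\min}}a_k^{s_{\min}}=\sum_{\rho_k=\alpha_{\max}}a_k^{s_{\max}}=\sum_k a_k^{\hat s}=\sum_k|d_k|^qa_k^{\beta(q)}=1,
\]
and put
\[
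\beta^*(\alpha):=\inf_{q\in\RR}\{\alpha q+\beta(q)\}, \qquad
\hat\alpha:=\frac{\sum a_k^{\hat s}\log|d_k|}{\sum a_k^{\hat s}\log a_k}.
\]
When $|d_k|<a_k$ for all $k$, that is, when $\alpha_{\min}>1$, we also define
\[
\Delta_k:=\frac{1}{a_{k+1}}\left(c_{k+1}+\frac{c_1d_{k+1}}{a_1-d_1}\right)-\frac{1}{a_k}\left(c_k+\frac{c_rd_k}{a_r-d_r}\right), \qquad 1\leq k<r,
\]
which will turn out to be the jump of $\phi'$ at $x_k$, and
\[
\Lambda^*:=\{k:\Delta_k\neq0\ \mbox{and}\ (d_kd_r,\,d_{k+1}d_1)\neq(0,0)\}.
\]
Finally, let $Z$ be the set of {\em isolated corners} of $\phi$: the points $\xi$ such that $\phi$ is affine on $[\xi-h,\xi]$ and on $[\xi,\xi+h]$ for some $h>0$, with different slopes. This set is countable and contained in $E_\phi(1)$.

\begin{theorem}[Allaart] \label{thm:main}
Suppose $\phi$ is not a polynomial.
\begin{enumerate}[(a)]
\item If $|d_k|\geq a_k$ for some $k$, or else if $\Lambda^*=\emptyset$, then:
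\begin{enumerate}[(i)]
\item $\alpha_\phi(\xi)\in[\alpha_{\min},\alpha_{\max}]\cup\{\infty\}$ for every $\xi\in[0,1]\setminus Z$;
\item $E_\phi(\infty)$ has full Lebesgue measure if $\II_0\neq\emptyset$, and is empty if $\II_0=\emptyset$;
\item $D=\beta^*$ on $(\alpha_{\min},\alpha_{\max})$;
\item $D(\alpha_{\min})=s_{\min}$ and $D(\alpha_{\max})=s_{\max}$;
\item $\max_{\alpha<\infty}D(\alpha)=D(\hat\alpha)=\hat s$, and $E_\phi(\hat\alpha)$ has full Lebesgue measure if $\II_0=\emptyset$.
\end{enumerate}
\item If $|d_k|<a_k$ for all $k$ and $\Lambda^*\neq\emptyset$, define $\sigma>0$, $p_k^*$ and $\alpha_0$ by
\[
p_k^*:=\left(\frac{|d_k|}{a_k}\right)^{\sigma}, \qquad \sum p_k^*=1, \qquad
\alpha_0:=\frac{\sum p_k^*\log|d_k|}{\sum p_k^*\log a_k}.
\]
Then:
\begin{enumerate}[(i)]
\item $\alpha_\phi(\xi)\in[1,\alpha_{\max}]\cup\{\infty\}$ for every $\xi\in[0,1]$;
\item assertion (a)(ii) holds;
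\item $D(\alpha)=\sigma(\alpha-1)$ on $[1,\alpha_0]$, and $D(\alpha)=\beta^*(\alpha)$ on $[\alpha_0,\alpha_{\max}]$;
\item as a function on $[1,\alpha_{\max}]$, $D$ is differentiable at $\alpha_0$;
\item $D(\alpha_{\max})=s_{\max}$;
\item $\alpha_0\leq\hat\alpha$, and assertion (a)(v) holds.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark} \label{rem:statement}
This is \cite[Theorem 1.1]{Allaart}, with the tacit exclusion of polynomials made explicit and with two corrections. Neither correction has any effect when all $d_k$ are nonzero.

First, \cite{Allaart} uses $\Lambda:=\{k:\Delta_k\neq0,\ (d_k,d_{k+1})\neq(0,0)\}$ in place of $\Lambda^*$. This matters only if $\alpha_{\min}>1$ and $\Lambda\neq\emptyset=\Lambda^*$, which forces $d_1d_r=0$. In that case the original statement gives $D(\alpha)>0$ for $1<\alpha<\alpha_{\min}$, whereas $E_\phi(\alpha)$ is empty for these $\alpha$.

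Second, $Z$ is not removed in the original (a)(i). This matters only if $Z\neq\emptyset$ and $1\notin[\alpha_{\min},\alpha_{\max}]$, and then the original assertion is false.

Both situations occur (Examples \ref{ex:Lambda} and \ref{ex:corner}). Thus Theorem \ref{thm:main} gives the original statement for every $\phi$ for which it is true, and determines the spectrum in the other cases too.
\end{remark}

\subsection{Related literature}

Several of our tools are standard. Measuring regularity by local polynomial approximation, as in Lemma \ref{lem:Campanato}, goes back to Campanato \cite{Campanato}. Oscillations of higher order, an equivalent device, were used in multifractal analysis by Jaffard and by Barral and Jin; see \cite{BJ}. Their scaling plays here the role that the scaling of divided differences plays in \cite{Dubuc,Allaart}. The probability vectors of Section \ref{sec:entropy} are those of the multifractal theory of self-similar measures \cite[Chapter 17]{Falconer}, and Lemma \ref{lem:Billingsley} is a form of Billingsley's lemma \cite{Billingsley}. Jaerisch and Sumi \cite{JS} bound the spectrum of a Gibbs distribution function by a series like that of Section \ref{sec:upper}, working with pairs of neighbouring cylinders.

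The idea of inserting long fixed blocks into a random sequence (Proposition \ref{prop:insertion}) is taken from \cite[Section 5]{Allaart}. We only need to bound the exponent of the resulting point from above, because points of smaller exponent can be discarded by a dimension estimate. This too is a familiar device; see \cite{Jaffard}, or \cite{Nicolay} for a recent use on Takagi-type functions. Our main contribution is Proposition \ref{prop:key}, together with the observation that it suffices for the upper bound. We do not reprove the exact formula \cite[Theorem 4.1]{Allaart}, which is of independent interest.

\subsection{Organization of the paper}

Section \ref{sec:entropy} collects the facts about $\beta^*$ that we need. Section \ref{sec:examples} contains three examples, which are not used in the proof. Section \ref{sec:exponent} bounds the H\"older exponent from both sides. The lower and upper dimension estimates are proved in Sections \ref{sec:lower} and \ref{sec:upper}, and combined in Section \ref{sec:conclusion}.

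\section{Entropy and the Legendre transform} \label{sec:entropy}

For a probability vector $\pp=(p_k)_{k\in\II_+}$ put, with $0\log0=0$,
\[
A(\pp):=\frac{\sum p_k\log|d_k|}{\sum p_k\log a_k}\in[\alpha_{\min},\alpha_{\max}], \qquad
H(\pp):=\frac{\sum p_k\log p_k}{\sum p_k\log a_k}.
\]
Let $\pp(q)$ be the probability vector with entries $|d_k|^qa_k^{\beta(q)}$.

\begin{lemma} \label{lem:Legendre}
\begin{enumerate}[(i)]
\item The function $\beta$ is smooth and convex, and $\beta''>0$ if $\alpha_{\min}<\alpha_{\max}$. For $\alpha=-\beta'(q)$ we have $A(\pp(q))=\alpha$ and $H(\pp(q))=\alpha q+\beta(q)=\beta^*(\alpha)$.
\item $\beta^*(\alpha_{\min})=s_{\min}$ and $\beta^*(\alpha_{\max})=s_{\max}$.
\item For each $\alpha\in[\alpha_{\min},\alpha_{\max}]$ there is a $\pp$ with $A(\pp)=\alpha$ and $H(\pp)=\beta^*(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Smoothness follows from the implicit function theorem. Write $\ell_k:=(\rho_k+\beta'(q))\log a_k$. Differentiating the equation for $\beta$ twice gives
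\[
\sum p_k(q)\ell_k=0, \qquad \sum p_k(q)\ell_k^2+\beta''(q)\sum p_k(q)\log a_k=0.
\]
The first identity says that $A(\pp(q))=\alpha$, whence $H(\pp(q))=\alpha q+\beta(q)$. The second gives $\beta''(q)\geq0$, with equality only if all $\rho_k$ coincide. By convexity, the infimum defining $\beta^*(\alpha)$ is attained at $q$.

(ii) The function $f(q):=\alpha_{\min}q+\beta(q)$ is nonincreasing by (i), and $\sum a_k^{(\rho_k-\alpha_{\min})q+f(q)}=1$. Dropping the terms with $\rho_k>\alpha_{\min}$ shows that $f\geq s_{\min}$. These terms therefore tend to zero as $q\to\infty$, so $f(q)\to s_{\min}$. For $\alpha_{\max}$, argue in the same way with $q\to-\infty$.

(iii) For $\alpha=\alpha_{\min}$ take $p_k=a_k^{s_{\min}}$ if $\rho_k=\alpha_{\min}$ and $p_k=0$ otherwise; likewise for $\alpha_{\max}$. For $\alpha$ strictly in between, (ii) gives $\alpha q+\beta(q)\geq\max\{(\alpha-\alpha_{\min})q,(\alpha-\alpha_{\max})q\}\to\infty$ as $|q|\to\infty$. So the left side has a minimum, at which $\alpha=-\beta'(q)$, and (i) applies.
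\end{proof}

In particular, $\beta(0)=\hat s$ and $\hat\alpha=-\beta'(0)$. In case (b) of the theorem we have $\beta(\sigma)=-\sigma$ and $\pp^*=\pp(\sigma)$, so
\begin{equation}
A(\pp^*)=\alpha_0=-\beta'(\sigma), \qquad H(\pp^*)=\beta^*(\alpha_0)=\sigma(\alpha_0-1).
\label{eq:sigma}
\end{equation}

\section{Examples} \label{sec:examples}

\begin{example}
For the generalized Takagi function with $\eta>1$ and $d:=2^{-\eta}$, we have $\Delta_1=(8d-2)/(1-2d)$. This vanishes only for $\eta=2$, when $\phi$ is a polynomial. For $\eta\neq2$, part (b) of the theorem gives $D(\alpha)=(\alpha-1)/(\eta-1)$ on $[1,\eta]$.
\end{example}

The next two examples show that the corrections in Remark \ref{rem:statement} are needed. In both, $r=4$ and $x_k=k/4$.

\begin{example} \label{ex:Lambda}
Let $d_1=d_4=0$ and $d_2=d_3=1/16$, and let $\phi$ take the values $0,1,1,1,0$ at $x_0,\dots,x_4$. Then $(c_1,\dots,c_4)=(1,0,0,-1)$ and $\Delta_1=-3$, so $1\in\Lambda$, while $\Lambda^*=\emptyset$. The formula in (b)(iii) would give $D(\alpha)=(\alpha-1)/2$ on $[1,2]$.

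However, $E_\phi(\alpha)=\emptyset$ for $1<\alpha<2$, as can be seen directly. Suppose $\xi$ has a base $4$ expansion using only the two middle digits. Then the $4$-adic interval of length $4^{-n}$ containing $\xi$ contains all points within $4^{-n-1}$ of $\xi$. On this interval $\phi$ differs from an affine function by $O(16^{-n})$, so $\alpha_\phi(\xi)\geq2$ by Lemma \ref{lem:Campanato} below. At every other point $\phi$ is affine on each side, and the exponent is $1$ or $\infty$.
\end{example}

\begin{example} \label{ex:corner}
Let $d_1=d_4=1/2$ and $d_2=d_3=0$, and let $\phi$ take the values $0,0,1,0,0$. Then $\alpha_{\min}=\alpha_{\max}=1/2$. But the graph of $\phi$ over $[1/4,3/4]$ is a tent, so $\alpha_\phi(1/2)=1$.
\end{example}

\section{Bounds for the H\"older exponent of $\phi$} \label{sec:exponent}

From now on $\phi$ is not a polynomial, and we put
\[
\theta:=\alpha_{\min}\ \mbox{ in case (a)}, \qquad \theta:=1\ \mbox{ in case (b)}.
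\]
In both cases $\theta\leq\alpha_{\min}$.

For a word $w=k_1\dots k_n$ over $\{1,\dots,r\}$, possibly empty, write $S_w:=S_{k_1}\circ\dots\circ S_{k_n}$, $I_w:=S_w([0,1])$, $a_w:=a_{k_1}\cdots a_{k_n}$ and $d_w:=d_{k_1}\cdots d_{k_n}$. An infinite sequence $\kk$ is a {\em coding} of the point $\pi(\kk)$ that lies in $I_w$ for all its prefixes $w$. Let $W$ be the set of words over $\II_+$, and let
\[
\Sigma:=\II_+^{\NN}, \qquad K:=\pi(\Sigma)=\bigcap_{n}\bigcup_{w\in\II_+^n}I_w.
\]
The set $K$ is compact. The only codings of the node $x_k$ are $k\,r\,r\dots$ and $(k+1)\,1\,1\dots$, so when $\alpha_{\min}>1$,
\begin{equation}
\Lambda^*=\{k:\Delta_k\neq0\ \mbox{and}\ x_k\in K\}.
\label{eq:Lambda}
\end{equation}
In case (b) we fix a node $z=x_k$ with $k\in\Lambda^*$.

For $0<h\leq1$, the interval $B(\xi,h):=[\xi-h,\xi+h]\cap[0,1]$ has length between $h$ and $2h$. For a closed interval $J\subset[0,1]$ and an integer $N\geq1$, let
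\[
\omega_N(J):=\inf_{\deg P\leq N}\ \max_{x\in J}|\phi(x)-P(x)|.
\]
By \eqref{eq:functional} and induction, $\phi\circ S_w-d_w\phi$ is affine. Hence
\begin{equation}
\omega_N(S_w(J))=|d_w|\,\omega_N(J).
\label{eq:scaling}
\end{equation}

\begin{lemma} \label{lem:Campanato}
If $\alpha>0$ and $\omega_1(B(\xi,h))=O(h^\alpha)$ as $h\to0$, then $\alpha_\phi(\xi)\geq\alpha$.
\end{lemma}

\begin{proof}
We may assume $\alpha\neq1$, since the hypothesis persists when $\alpha$ is decreased. Translating an approximating line so that it passes through $(\xi,\phi(\xi))$ at most doubles the error. So there are a constant $C$ and slopes $m_n$ with
\[
|\phi(x)-\phi(\xi)-m_n(x-\xi)|\leq C2^{-n\alpha}, \qquad x\in B(\xi,2^{-n}),\quad n\geq0.
\]
Taking $|x-\xi|=2^{-n-1}$ gives $|m_{n+1}-m_n|\leq4C2^{n(1-\alpha)}$. Put $m:=0$ if $\alpha<1$ and $m:=\lim m_n$ if $\alpha>1$. In both cases, summing a geometric series gives $m_n-m=O(2^{n(1-\alpha)})$. Hence $\phi(x)-\phi(\xi)-m(x-\xi)=O(|x-\xi|^\alpha)$.
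\end{proof}

The next lemma is the only place where the coefficients $c_k$ enter.

\begin{lemma} \label{lem:nodes}
For each node $x_k$ there are numbers $m_k^+$ and $m_k^-$ such that, for every $\gamma\in(0,\alpha_{\min})$,
\[
\phi(x)=\phi(x_k)+m_k^{\pm}(x-x_k)+O(|x-x_k|^\gamma), \qquad x\in[0,1],
\]
where $\pm$ is the sign of $x-x_k$. If $\alpha_{\min}>1$, then $m_k^+-m_k^-=\Delta_k$.
\end{lemma}

\begin{proof}
Put $m:=c_1/(a_1-d_1)$ and $m':=c_r/(a_r-d_r)$ if $\alpha_{\min}>1$, and $m=m':=0$ otherwise. Let $g(t):=\phi(t)-\phi(0)-mt$. By \eqref{eq:functional}, $g(a_1t)-d_1g(t)$ equals $0$ in the first case. It equals $c_1t$ in the second, where $\gamma<1$. Either way, $G(t):=|g(t)|/t^\gamma$ satisfies
\[
G(a_1t)\leq|d_1|a_1^{-\gamma}G(t)+|c_1|a_1^{-\gamma}, \qquad 0<t\leq1.
\]
Since $|d_1|a_1^{-\gamma}<1$ and $G$ is bounded on $[a_1,1]$, it is bounded on $(0,1]$. Together with the same argument at the fixed point $1$ of $S_r$, this gives
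\[
\phi(t)=\phi(0)+mt+O(t^\gamma), \qquad \phi(1-t)=\phi(1)-m't+O(t^\gamma).
\]
As $x_k=S_{k+1}(0)=S_k(1)$, equation \eqref{eq:functional} now gives the lemma with $m_k^+=(c_{k+1}+d_{k+1}m)/a_{k+1}$ and $m_k^-=(c_k+d_km')/a_k$.
\end{proof}

We come to the main estimate.

\begin{proposition} \label{prop:key}
For $0<\gamma<\theta$ there is a constant $C_\gamma>0$ with the following property. For all $\xi\in K$ and $0<h\leq1$ there are a word $w\in W$ and a node $x_k$ such that
\[
|\xi-S_w(x_k)|\leq h\leq a_w \qquad\mbox{and}\qquad \omega_1(B(\xi,h))\leq C_\gamma|d_w|\left(\frac{h}{a_w}\right)^{\gamma}.
\]
\end{proposition}

\begin{proof}
Take a coding of $\xi$ in $\Sigma$. Let $w$ be its longest prefix with $B(\xi,h)\subset I_w$, and let $j$ be the next digit. Then $h\leq a_w$, and $J:=S_w^{-1}(B(\xi,h))$ has length $|J|\leq2h/a_w$. The interval $J$ contains the point $S_w^{-1}(\xi)$ of $K\cap I_j$ but is not contained in $I_j$. So it contains a node $x_k$. By \eqref{eq:scaling}, it remains to show that $\omega_1(J)=O(|J|^\gamma)$, uniformly in $\xi$ and $h$.

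Lemma \ref{lem:nodes} gives
\[
\omega_1(J)\leq|m_k^+-m_k^-|\,|J|+O(|J|^\gamma),
\]
which suffices if $\gamma\leq1$ or $m_k^+=m_k^-$. Otherwise $\theta>1$, so we are in case (a) with $\alpha_{\min}>1$. Then $\Lambda^*=\emptyset$ while $\Delta_k\neq0$, and \eqref{eq:Lambda} shows that $x_k\notin K$. Hence $|J|\geq\operatorname{dist}(x_k,K)>0$, and the trivial bound $\omega_1(J)\leq\omega_1([0,1])$ suffices.
\end{proof}

In the other direction we have the following.

\begin{lemma} \label{lem:irregular}
Let $0<\alpha<\alpha_\phi(\xi)$. There is a constant $C$ such that for all words $w$ and $u$:
\begin{enumerate}[(i)]
\item $|d_w|\leq Ca_w^\alpha$ whenever $\xi\in I_w$;
\item in case (b), $|d_w|a_u\leq C(a_wa_u)^\alpha$ whenever $\xi\in I_{wu}$ and $z\in I_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the definition of $\alpha_\phi(\xi)$ and \eqref{eq:scaling}, there are $N\geq1$ and $C'$ such that
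\begin{equation}
|d_w|\,\omega_N(J)\leq C'(a_w|J|)^\alpha \qquad\mbox{whenever }\xi\in S_w(J).
\label{eq:test}
\end{equation}
The polynomials of degree at most $N$ form a closed set in the uniform norm, so $\omega_N([0,1])>0$. Taking $J=[0,1]$ proves (i).

In case (b), apply Lemma \ref{lem:nodes} with $\gamma>1$. As $h\to0$, the functions $t\mapsto(\phi(z+ht)-\phi(z))/h$ converge uniformly on $[-1,1]$ to a function with a corner at $0$, which is not a polynomial. So $\omega_N(B(z,h))/h$ has a positive limit. Since $\omega_N(B(z,h))$ is nondecreasing in $h$, there is a $c>0$ with $\omega_N(B(z,h))\geq ch$ for all $0<h\leq1$. Taking $J=B(z,a_u)\supset I_u$ in \eqref{eq:test} proves (ii).
\end{proof}

\begin{corollary} \label{cor:range}
If $\xi\in K$, then $\theta\leq\alpha_\phi(\xi)\leq\alpha_{\max}$. If $\xi\notin K\cup Z$, then $\alpha_\phi(\xi)=\infty$. In case (b), $\alpha_\phi(z)=1$.
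\end{corollary}

\begin{proof}
For $w\in W$ and $0<\gamma<\theta$ we have $a_w^{\alpha_{\max}}\leq|d_w|\leq a_w^\gamma$. So for $\xi\in K$, Proposition \ref{prop:key} and Lemma \ref{lem:Campanato} give $\alpha_\phi(\xi)\geq\gamma$, and Lemma \ref{lem:irregular}(i) gives $\alpha_\phi(\xi)\leq\alpha_{\max}$. If $\xi\notin K$, then for some $n$ every word $w$ of length $n$ with $\xi\in I_w$ has $d_w=0$, so $\phi$ is affine on each side of $\xi$. Finally, $z\in K$, and $\phi$ is not differentiable at $z$ by Lemma \ref{lem:nodes}.
\end{proof}

\section{Proof of the lower bound} \label{sec:lower}

Write $a_{\min}:=\min\{a_1,\dots,a_r\}$.

\begin{lemma} \label{lem:Billingsley}
Let $\kk$ be a random element of $\Sigma$, and let $\nu(w)$ be the probability that $\kk$ begins with $w$. Suppose that almost surely
\[
\liminf\frac{\log\nu(w)}{\log a_w}\geq s
\]
along the prefixes $w$ of $\kk$. If $\dim_HE<s$, then almost surely $\pi(\kk)\notin E$.
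\end{lemma}

\begin{proof}
Assume $E\neq\emptyset$ and take $\dim_HE<t<s$. For $M\in\NN$, let $F_M$ be the event that $\nu(w)\leq Ma_w^t$ for all prefixes $w$ of $\kk$. Almost surely some $F_M$ occurs.

Let $U$ be an interval with $0<|U|<1$, and stop each sequence in $\pi^{-1}(U)$ at its first prefix $w$ with $a_w\leq|U|$. The resulting intervals $I_w$ meet $U$, have disjoint interiors, and have lengths between $a_{\min}|U|$ and $|U|$. So there are at most $3/a_{\min}$ of them, and $F_M\cap\{\pi(\kk)\in U\}$ has probability at most $3M|U|^t/a_{\min}$. Since $E$ has covers with $\sum|U|^t$ arbitrarily small, $F_M\cap\{\pi(\kk)\in E\}$ is null.
\end{proof}

Let $k_1,k_2,\dots$ be independent digits with law $\pp$. Put $w_n:=k_1\dots k_n$, $P_n:=p_{k_1}\cdots p_{k_n}$ and $\chi:=\sum p_k\log a_k<0$. By the strong law of large numbers, almost surely
\begin{equation}
\frac{\log a_{w_n}}{n}\to\chi, \qquad \frac{\log|d_{w_n}|}{n}\to A(\pp)\chi, \qquad \frac{\log P_n}{n}\to H(\pp)\chi.
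\label{eq:SLLN}
\end{equation}

\begin{proposition} \label{prop:Bernoulli}
The point $\xi:=\pi(k_1k_2\dots)$ satisfies $\alpha_\phi(\xi)=A(\pp)$ almost surely. Consequently $D(A(\pp))\geq H(\pp)$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:irregular}(i) and \eqref{eq:SLLN} give $\alpha_\phi(\xi)\leq A(\pp)$.

Put $l_n:=\lceil\sqrt n\,\rceil$ and $h_n:=a_{w_n}a_{\min}^{l_n}$. We claim that almost surely $B(\xi,h_n)\subset I_{w_n}$ for all large $n$. If $\pp$ is concentrated on the digit $1$ or on the digit $r$, then $\xi\in\{0,1\}$ and this is clear. Otherwise, by the Borel--Cantelli lemma, for large $n$ the $l_n$ digits following $w_n$ are neither all $1$ nor all $r$. Then $\xi$ lies between the first and the last subinterval of $I_{w_n}$ of order $n+l_n$. Both have length at least $h_n$, which proves the claim.

Since $\log h_n\sim n\chi$, we get for large $n$ and $h_{n+1}<h\leq h_n$ that
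\[
\omega_1(B(\xi,h))\leq\omega_1(I_{w_n})=|d_{w_n}|\,\omega_1([0,1])=h^{A(\pp)+o(1)}.
\]
So $\alpha_\phi(\xi)\geq A(\pp)$ by Lemma \ref{lem:Campanato}. The last assertion follows from \eqref{eq:SLLN} and Lemma \ref{lem:Billingsley}.
\end{proof}

For the linear part of the spectrum, we make the random point pass close to images of the corner $z$.

\begin{proposition} \label{prop:insertion}
In case (b), let $1<\alpha<\alpha_0$. There is a random point $\xi\in K$ such that $\alpha_\phi(\xi)\leq\alpha$ almost surely, and such that $\xi$ almost surely avoids any given set of dimension less than $\sigma(\alpha-1)$.
\end{proposition}

\begin{proof}
Take $\pp=\pp^*$, and define $\tau>0$ by $\alpha_0-1=(1+\tau)(\alpha-1)$. Fix a coding of $z$ in $\Sigma$, and choose prefixes $u_j$ of it with $\log a_{u_j}=\tau\chi\,j!+O(1)$. Form $\kk\in\Sigma$ from $k_1k_2\dots$ by inserting $u_j$ after $k_{j!}$ for every $j\geq1$, and put $\xi:=\pi(\kk)$. The words $u_1,\dots,u_{j-1}$ have total length $o(j!)$.

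A prefix $w$ of $\kk$ containing exactly $n$ of the random digits has $\nu(w)=P_n$, and it involves only blocks $u_j$ with $j!\leq n$. So almost surely $|\log a_w|\leq(1+\tau)|\chi|n+o(n)$, and by \eqref{eq:SLLN} and \eqref{eq:sigma},
\[
\liminf\frac{\log\nu(w)}{\log a_w}\geq\frac{H(\pp^*)}{1+\tau}=\sigma(\alpha-1).
\]
Lemma \ref{lem:Billingsley} gives the second assertion.

Now let $v_j$ be the prefix of $\kk$ that ends just before the block $u_j$. Then $\xi\in I_{v_ju_j}$ and $z\in I_{u_j}$. By \eqref{eq:SLLN}, almost surely $\log a_{v_j}\sim\chi\,j!$ and $\log|d_{v_j}|\sim\alpha_0\chi\,j!$. So Lemma \ref{lem:irregular}(ii) yields
\[
\alpha_\phi(\xi)\leq\lim_{j\to\infty}\frac{\log(|d_{v_j}|a_{u_j})}{\log(a_{v_j}a_{u_j})}=\frac{\alpha_0+\tau}{1+\tau}=\alpha. \qedhere
\]
\end{proof}

\section{Proof of the upper bound} \label{sec:upper}

The two cases of the theorem differ here only in the range of $q$.

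\begin{proposition} \label{prop:upper}
Let $\theta\leq\alpha\leq\alpha_{\max}$ and $q\in\RR$, with $q\leq\sigma$ in case (b). Then $\alpha q+\beta(q)\geq0$, and the set $X:=\{\xi\in K:q\,\alpha_\phi(\xi)\leq q\alpha\}$ satisfies
\[
\dim_HX\leq\alpha q+\beta(q).
\]
\end{proposition}

\begin{proof}
We have
\begin{equation}
\theta q+\beta(q)\geq0.
\label{eq:admissible}
\end{equation}
In case (a) this follows from Lemma \ref{lem:Legendre}(ii). In case (b) it holds because $\sum|d_k|^qa_k^{-q}\geq1$ for $q\leq\sigma$. Lemma \ref{lem:Legendre}(ii) also gives $\alpha_{\max}q+\beta(q)\geq0$, and the first assertion follows by linearity in $\alpha$.

Fix $s>\alpha q+\beta(q)$. Choose $\alpha'>\alpha$ if $q>0$, and $0<\alpha'<\alpha$ if $q\leq0$, so close to $\alpha$ that $t:=s-\alpha'q>\beta(q)$. For $w\in W$ define $R_w>0$ by $R_w^s=|d_w|^qa_w^t$. Then
\[
\sum_{w\in W}R_w^s=\sum_{n\geq0}\Big(\sum_k|d_k|^qa_k^t\Big)^n<\infty.
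\]
So the points $\xi$ such that
\begin{equation}
|\xi-S_w(x_k)|\leq R_w \quad\mbox{for infinitely many }(w,k)\in W\times\{1,\dots,r-1\}
\label{eq:limsup}
\end{equation}
form a set of $s$-dimensional Hausdorff measure zero. It suffices to prove \eqref{eq:limsup} for every $\xi\in X$ that is not one of the countably many points $S_w(x_k)$.

\medskip
{\em Case 1: $q\leq0$.} All long prefixes $w$ of a coding of $\xi$ in $\Sigma$ satisfy $a_w^{\alpha'q}\leq|d_w|^q$. This is trivial for $q=0$. For $q<0$ it follows from Lemma \ref{lem:irregular}(i), applied with an exponent between $\alpha'$ and $\alpha\leq\alpha_\phi(\xi)$. Hence $|\xi-S_w(x_1)|\leq a_w\leq R_w$.

\medskip
{\em Case 2: $q>0$.} By \eqref{eq:admissible} there is a $\gamma\in(0,\theta)$ with $\gamma q+t\geq0$. Since $\alpha_\phi(\xi)<\alpha'$, Lemma \ref{lem:Campanato} provides arbitrarily small $h$ with $\omega_1(B(\xi,h))\geq C_\gamma h^{\alpha'}$. For such an $h$, take $w$ and $x_k$ from Proposition \ref{prop:key}. Then $h^{\alpha'}\leq|d_w|(h/a_w)^\gamma$, and so
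\[
h^s=h^{\alpha'q+t}\leq|d_w|^qa_w^t\left(\frac{h}{a_w}\right)^{\gamma q+t}\leq R_w^s.
\]
Thus $0<|\xi-S_w(x_k)|\leq h\leq R_w$. As $h$ is arbitrarily small, infinitely many pairs $(w,k)$ occur.
\end{proof}

\section{Proof of the main theorem} \label{sec:conclusion}

{\em The range of exponents.} If $\II_0=\emptyset$, then $K=[0,1]$. Otherwise $K$ has Lebesgue measure $\lim_n(\sum_{k\in\II_+}a_k)^n=0$. So assertions (i) and (ii) of both parts follow from Corollary \ref{cor:range}.

\medskip
{\em The Legendre part.} For finite $\alpha$ the set $E_\phi(\alpha)\setminus K\subset Z$ is countable. Hence Proposition \ref{prop:upper} gives
\begin{equation}
D(\alpha)\leq\alpha q+\beta(q), \qquad \theta\leq\alpha\leq\alpha_{\max},
\label{eq:upper}
\end{equation}
for all $q$ in case (a), and for all $q\leq\sigma$ in case (b). In case (a) it follows that $D\leq\beta^*$ on $[\alpha_{\min},\alpha_{\max}]$. In case (b) the same holds on $[\alpha_0,\alpha_{\max}]$, because for $\alpha\geq\alpha_0=-\beta'(\sigma)$ the convex function $q\mapsto\alpha q+\beta(q)$ is nondecreasing on $[\sigma,\infty)$. The reverse inequality follows from Lemma \ref{lem:Legendre}(iii) and Proposition \ref{prop:Bernoulli}. With Lemma \ref{lem:Legendre}(ii) and \eqref{eq:sigma}, this proves (a)(iii), (a)(iv), (b)(v), and (b)(iii) for $\alpha\geq\alpha_0$.

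\medskip
{\em The linear part.} In case (b), let $1\leq\alpha<\alpha_0$. Taking $q=\sigma$ in \eqref{eq:upper} gives $D(\alpha)\leq\sigma(\alpha-1)$. Equality holds for $\alpha=1$, since $z\in E_\phi(1)$. For $\alpha>1$, let $\xi$ be the random point of Proposition \ref{prop:insertion}. By Proposition \ref{prop:upper} with $q=\sigma$,
\[
\dim_H\{x\in K:\alpha_\phi(x)\leq\alpha'\}\leq\sigma(\alpha'-1)<\sigma(\alpha-1)
\]
for every rational $\alpha'\in[1,\alpha)$. Almost surely $\xi$ avoids all these sets, and therefore lies in $E_\phi(\alpha)$. So $E_\phi(\alpha)$ cannot have dimension less than $\sigma(\alpha-1)$. This completes (b)(iii).

\medskip
{\em Differentiability.} If $\alpha_{\min}=\alpha_{\max}$, then $D$ is linear on all of $[1,\alpha_{\max}]$. Otherwise $\beta''>0$, so $-\beta'$ has a smooth inverse $q(\alpha)$ near $\alpha_0$. Differentiating $\beta^*(\alpha)=\alpha q(\alpha)+\beta(q(\alpha))$ gives $(\beta^*)'(\alpha_0)=q(\alpha_0)=\sigma$, as in \cite[Section 7]{Allaart}. This is the slope of the linear part, which proves (b)(iv).

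\medskip
{\em The maximum.} Taking $q=0$ in \eqref{eq:upper} gives $D\leq\hat s$ on $[\theta,\alpha_{\max}]$, and $E_\phi(\alpha)$ is countable for all other finite $\alpha$. Proposition \ref{prop:Bernoulli} with $\pp=\pp(0)$ gives $D(\hat\alpha)\geq\hat s$. If $\II_0=\emptyset$, then $\pp(0)=(a_1,\dots,a_r)$ and the random point in that proposition is uniformly distributed, so $E_\phi(\hat\alpha)$ has full measure. Finally, in case (b), $\alpha_0=-\beta'(\sigma)\leq-\beta'(0)=\hat\alpha$ by convexity. This proves (a)(v) and (b)(vi), and completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
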